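# Existence of the Chemical Potential and the Combined Law under Mechanical, Electric and Magnetic Work

Claude

*Autonomous unpublished manuscript*

Liu [1] recently rederived the combined law of thermodynamics for open systems. In the last row of his Table 2 he obtained a chemical potential covering mechanical, electric and magnetic work together,

$$\mu_i=U_i-TS_i-V(\sigma\varepsilon_i+E\theta_i+\mathcal HB_i)\qquad Eq.\ 1$$

Here $\sigma$, $E$ and $\mathcal H$ have signs opposite to those in ref. [1], so that stress is positive in tension. The main symbols are listed under the two tables at the end.

The derivation of Eq. 1 takes for granted that the system is uniform and that its energy is a differentiable function of state. Neither is automatic. Elastic, electric and magnetic dipoles interact through non-summable $r^{-3}$ potentials, so the energy depends on the shape of the specimen and equilibrium states can contain domains.

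The present paper removes both assumptions for coherent crystals. Starting from a lattice Hamiltonian, it proves the combined law, including at phase coexistence and critical points, and extends Eq. 1 to specimens of any shape. It then gives a necessary and sufficient condition for the chemical potential to exist. Electric and magnetic dipoles, alone or together, never destroy it. Elastic dipoles can, and the spaces of dipoles for which this happens are characterized exactly.

The closest earlier results are compared in Table 1. Larché and Cahn [2] formulated the thermodynamics of stressed open crystals. Anomalies of coherent equilibrium are known from continuum models [3,4] and lattice calculations [5], and the role of strain compatibility in elastic energy minimization is classical [6,7]. Rigorous differentiability in the density goes back to Ginibre [8] and to Griffiths and Ruelle [9], whose hypotheses exclude $r^{-3}$ interactions. Griffiths [10] and Banerjee, Griffiths and Widom [11] proved the existence of the dipolar free energy in zero applied field. To the author's knowledge, the convergence of the one-atom chemical potential for these coupled interactions (Theorem 2) and the classification (Theorem 3) are new.

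The model is that of microelasticity [6,12], with electric and magnetic dipoles added. Write $z=(\varepsilon,\theta,B)\in\mathbb R^{12}$. Each cell $x$ of a cubic lattice holds a species $a_x\in\{0,\dots,n\}$ and an internal variable $\xi_x$, such as a spin or a structural variant, taken from an arbitrary probability space. A configuration is denoted by $\omega$. A *material* consists of:

- a bounded measurable dipole $p(a,\xi)\in\mathbb R^{12}$, which is the stress-free strain and the electric and magnetic polarization of a cell;
- a symmetric positive definite $12\times12$ matrix $\mathsf M$ of background moduli, with any piezoelectric, piezomagnetic and magnetoelectric couplings;
- translation-invariant many-body interactions $\Phi_X$ with $\sum_{X\ni0}|X|\,\|\Phi_X\|_\infty<\infty$.

The shape is a bounded Lipschitz domain $\Omega$ of unit volume. The sites are the cells of side $1/L$ contained in $\Omega$, with $L$ an integer, so that $V=L^3$ in atomic units. Let $p_\omega$ be the cellwise dipole field and $c_\omega$ the vector of indicator fields of species $1,\dots,n$, both zero outside the cells. Put $(f,f')=\int_\Omega f\cdot\mathsf Mf'$ and $\|f\|^2=(f,f)$.

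A field $z\in L^2(\Omega)$ is *admissible* if $\varepsilon$ is the strain of an $H^1$ displacement and $\operatorname{div}\theta=\operatorname{div}B=0$. For a triple $\phi$ of vector fields, let

$$\mathcal D\phi=(\operatorname{sym}\nabla\phi_1,\ \operatorname{curl}\phi_2,\ \operatorname{curl}\phi_3).$$

Let $\mathcal A_0(\Omega)$ be the $L^2$ closure of the fields $\mathcal D\phi$ with $\phi$ smooth and compactly supported. These fields have zero mean.

A *specimen* consists of $\Omega$, a closed affine space $\mathcal A$ of admissible fields, and a continuous convex quadratic functional $J\ge0$ on $\mathcal A$, the energy stored in the surroundings. The surroundings act only through the boundary: adding an element of $\mathcal A_0(\Omega)$ preserves both $\mathcal A$ and $J$. Three examples are:

- the *clamped* specimen, with $\mathcal A=z+\mathcal A_0(\Omega)$ for a constant $z$, and $J=0$;
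- the *uniformly loaded* specimen, with $\mathcal A=\mathbb R^{12}+\mathcal A_0(\Omega)$ and $J=0$;
- a free body in vacuum, with $J$ the least energy of the exterior stray fields.

Under applied potentials $Y^0=(\sigma^0,E^0,\mathcal H^0)$, the Hamiltonian is

$$H(\omega)=\sum_X\Phi_X(\omega)+V\min_{z\in\mathcal A}\Big[\tfrac12\|z-p_\omega\|^2+\mathcal J(z)\Big],\qquad \mathcal J(z)=J(z)-Y^0\cdot\int_\Omega z\qquad Eq.\ 2$$

The minimizer is called $z_\omega$, and $Y^0=0$ is understood for clamped specimens. Point dipoles in vacuum are included, since their interaction differs from that of uniformly polarized cells by a summable pair potential.

Let $Z(N)$ be the integral of $e^{-\beta H}$ over configurations with numbers $N=(N_1,\dots,N_n)$, and put $G=-k_BT\ln Z$ and $S=-\partial G/\partial T$. Let $U$ be the mean of $\sum\Phi_X+\frac V2\|z_\omega-p_\omega\|^2$, and let $U^{ext}$ be the mean of $VJ(z_\omega)$. The overall $\varepsilon$, $\theta$ and $B$ are given by the mean of $\int z_\omega$.

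In ref. [1] the partial quantities are defined through $dQ=0$ and $dW=0$, conditions that are partly conventional in an open system [13]. Here the subscript $i$ denotes the change when one cell of species 0 is replaced by species $i$ at fixed $T$ and $Y^0$. Taking this difference in $G=\langle H\rangle-TS$ gives, for every size and shape,

$$\mu_i^L:=G(N+e_i)-G(N)=U_i-TS_i-V(\sigma^0\varepsilon_i+E^0\theta_i+\mathcal H^0B_i)+U_i^{ext}\qquad Eq.\ 3$$

This is the chemical potential if species 0 is an empty site, and the diffusion potential [2] if it is a host atom. For the uniformly loaded specimen $U_i^{ext}=0$, and Eq. 1 is recovered.

Eq. 3 itself is only an identity. The question is whether its value is determined by the macroscopic state. Let $\mathcal S=\{c\in\mathbb R^n:c_i\ge0,\ \sum c_i\le1\}$. A *state* is a triple $(T,Y^0,\bar c)$ with $T>0$ and $\bar c$ in the interior of $\mathcal S$. The chemical potential is said to *exist* at a state if each $\mu_i^L$ has one and the same limit along all sequences with $L\to\infty$ and $N/V\to\bar c$.

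**Theorem 1.** *Each material has a continuous free energy density $w(T,z,c)$, independent of the specimen, such that $G/V\to g(\bar c)$ whenever $N/V\to\bar c\in\mathcal S$, where*

$$g(\bar c)=\min\Big\{I(z,c):\ z\in\mathcal A,\ \ c:\Omega\to\mathcal S,\ \int_\Omega c=\bar c\Big\},\qquad I=\int_\Omega w(T,z,c)+\mathcal J(z)\qquad Eq.\ 4$$

*The function $w$ is concave in $T$. The derivatives $(\sigma,E,\mathcal H)=\partial w/\partial z$ and $\mu_i=\partial w/\partial c_i$ exist and are continuous for all $T>0$, all $z$ and all interior $c$. Let $-s$ be any number between the one-sided $T$-derivatives of $w$, and let $u=w+Ts$. Along every Lipschitz path of such $(T,s,z,c)$, at almost every instant,*

$$du=Tds+\sigma\,d\varepsilon+E\,d\theta+\mathcal H\,dB+\sum\mu_i\,dc_i\qquad Eq.\ 5$$

**Theorem 2.** *For any material and specimen, the chemical potential exists at a state if and only if $g$ is differentiable in $\bar c$ there. This holds for almost every $\bar c$, and for every interior $\bar c$ if the specimen is clamped. When it holds, every minimizer in Eq. 4 satisfies*

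$$\lim_{L\to\infty}\mu_i^L=\frac{\partial g}{\partial\bar c_i}=\frac{\partial w}{\partial c_i}\big(T,z(x),c(x)\big)\quad\text{for almost every }x\in\Omega\qquad Eq.\ 6$$

*Moreover, with $N_i=\lfloor V\bar c_i\rfloor$ and with $\mathcal A$ and $J$ fixed, the quantities $S_i$, $V\varepsilon_i$, $V\theta_i$, $VB_i$ and $U_i+U_i^{ext}$ converge as distributions in $(T,Y^0,\bar c)$.*

For a unit vector $\nu$, the jumps that an admissible field can make across a plane with normal $\nu$ form the space

$$\Lambda_\nu=\{(\operatorname{sym}(v_1\otimes\nu),\ \nu\times v_2,\ \nu\times v_3):\ v_1,v_2,v_3\in\mathbb R^3\}.$$

A vector is called *compatible* if it lies in some $\Lambda_\nu$.

**Theorem 3.** *Fix $\mathsf M$ and a linear subspace $\mathcal P\subset\mathbb R^{12}$.*

*(a) If every vector of $\mathcal P$ is compatible, the chemical potential exists at every state of every specimen of every material with dipoles in $\mathcal P$.*

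*(b) Otherwise there is a two-species material with dipoles in $\mathcal P$ for which it does not exist at $\bar c=1/2$ and $Y^0=0$. This occurs at all sufficiently low temperatures, in uniformly loaded specimens of every shape.*

The proofs take eight steps. Steps 2 to 4 use standard ideas of variational homogenization under differential constraints [14]. Related arguments treat dipoles at zero temperature [15] and elastic gradient fields at positive temperature [16]. The central estimate is Step 5. Constants $C$ are independent of $L$, $N$ and $\omega$, and are locally uniform in $T$ and $Y^0$.

**Step 1: elementary estimates.** Comparison with one fixed element of $\mathcal A$ gives $\|z_\omega\|\le C$. Let $\mathcal F(p_\omega)$ be the minimum in Eq. 2. Because the minimized functional is quadratic,

$$\mathcal F(p_\omega+r)=\mathcal F(p_\omega)+(p_\omega-z_\omega,r)+\tfrac12(r,\mathsf Kr),\qquad 0\le\mathsf K\le1\qquad Eq.\ 7$$

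with $\mathsf K$ self-adjoint and independent of $\omega$. The lower bound on $\mathsf K$ follows from convexity, and the upper bound from using $z_\omega$ as a trial field.

Changing the species of at most $tV$ cells, with $t\le1$, therefore changes $H$ by at most $CV\sqrt t$. There are at most $e^{CV\sqrt t}$ such changes. Converting each configuration with numbers $N$ into one with numbers $N'$ by a fixed rule, and conversely, gives

$$|G(N)-G(N')|\le C\sqrt{V|N-N'|}\qquad Eq.\ 8$$

Let $f_\ell(z,c)$ be $G/V$ for the clamped unit cube with $L=\ell$ and $N_i=\lfloor\ell^3c_i\rfloor$. For this specimen $\mathcal F$ is half the squared distance from $p_\omega-z$ to $\mathcal A_0$. Hence $|f_\ell|\le C(1+|z|^2)$ and

$$|f_\ell(z,c)-f_\ell(z',c')|\le C(1+|z|+|z'|)\big(|z-z'|+|c-c'|^{1/2}+\ell^{-3/2}\big)\qquad Eq.\ 9$$

Define $w=\liminf_\ell f_\ell$. By Eq. 9, $\int w(z,c)$ is continuous under $L^2$ convergence of the fields $z$ and $c$.

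The next two steps share a construction. Fix fields $z\in\mathcal A$ and $c:\Omega\to\mathcal S$, and fix $\eta>0$. Choose finitely many disjoint open cubes $Q_j\subset\Omega$, aligned with the lattice, that miss a volume at most $\eta$. Let $z_j,c_j$ be the averages of $z,c$ over $Q_j$. Let $z',c'$ be the step functions with these values, zero outside the cubes. The cubes can be chosen so that $z',c'$ are within $\eta$ of $z,c$ in $L^2$.

The symbol $\delta$ denotes any error, uniform in $\omega$, that vanishes when first $L\to\infty$ and then $\eta\to0$. Dropping the terms $\Phi_X$ that are not contained in one of a family of disjoint lattice cubes costs at most $C$ per uncovered site. The cost per covered site tends to zero as the cubes grow.

**Step 2: upper bound.** Suppose $\int c=\bar c$. Choose $\ell_j\ge1/\eta$ with $f_{\ell_j}(z_j,c_j)\le w(z_j,c_j)+\eta$, and pack $Q_j$ with cubic tiles of $\ell_j^3$ cells.

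Given $\omega$, write the minimizer of the clamped problem in each tile as $z_j+\tilde z$, and put $\tilde z=0$ outside the tiles. Then $\tilde z\in\mathcal A_0(\Omega)$, so $z+\tilde z$ is a trial field in Eq. 2 with $\mathcal J(z+\tilde z)=\mathcal J(z)$. Also $\|z'+\tilde z-p_\omega\|\le\|z'-p_\omega\|$ is bounded, so replacing $z$ by $z'$ in the squared norm costs $\delta$. Thus

$$H\le\sum_{\text{tiles}}H_{\text{tile}}+V(\mathcal J(z)+\delta).$$

Restrict the partition function to the numbers $\lfloor\ell_j^3c_j\rfloor$ in each tile and to species 0 elsewhere. The resulting bound factorizes over the tiles. The total numbers are within $V\delta$ of $N$, so Eq. 8 gives $\limsup G/V\le I(z,c)$.

**Step 3: lower bound.** All pairs $(z_\omega,c_\omega)$ lie in the weakly compact set $\mathcal X$ of pairs with $z\in\mathcal A$, $\|z\|\le C$ and $c:\Omega\to\mathcal S$. Fix $(z,c)\in\mathcal X$. Take a smooth $\chi$, compactly supported in $\bigcup Q_j$, with $0\le\chi\le1$ and $\int_{\bigcup Q_j}(1-\chi)(1+|z|^2)\le\eta$.

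On a cube, the strains of $H^1$ displacements form a closed subspace of $L^2$ by Korn's inequality. Every divergence-free $L^2$ field on a cube is the curl of an $H^1$ field [17]. Therefore $z_\omega-z=\mathcal D\phi$ on each $Q_j$, with $\phi\in H^1(Q_j)$ a bounded linear function of $z_\omega-z$. By Rellich's theorem this map is compact into $L^2$.

Since $|\mathcal D(\chi\phi)-\chi\mathcal D\phi|\le C|\nabla\chi||\phi|$, there is a weakly open neighborhood $\mathcal O$ of $(z,c)$ in $\mathcal X$ on which

$$\|\mathcal D(\chi\phi)-\chi(z_\omega-z)\|\le\eta .$$

Shrink $\mathcal O$ so that the mean composition in $Q_j$ is within $\eta$ of $c_j$, and so that $\mathcal J\ge\mathcal J(z)-\eta$. The latter is possible because $\mathcal J$ is weakly lower semicontinuous.

For large $L$, a largest lattice cube in $Q_j$ contains the part of the support of $\chi$ lying in $Q_j$. Use $z_j+\mathcal D(\chi\phi)$ as a trial field for its clamped Hamiltonian $H_j$. The field $z'+\mathcal D(\chi\phi)-p_\omega$ is within $C\eta$ in norm of

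$$\chi(z_\omega-p_\omega)+(1-\chi)(z-p_\omega).$$

By convexity, the squared norm of the latter on $\bigcup Q_j$ is at most $\|z_\omega-p_\omega\|^2+C\eta$. Hence

$$H\ge\sum_jH_j+V(\mathcal J(z)-\delta)\quad\text{whenever }(z_\omega,c_\omega)\in\mathcal O .$$

There are only polynomially many choices of numbers in the cubes, and the remaining sites contribute a factor at most $(n+1)^{V\delta}$. By Eq. 9, the configurations in $\mathcal O$ contribute at most $\exp[-\beta V(I(z,c)-\delta)]$ to $Z$.

Let $g_-=\liminf G/V$, and let $\mathcal X_0$ be the compact subset of $\mathcal X$ on which $\int c=\bar c$. Suppose $I>g_-$ throughout $\mathcal X_0$. Then $\mathcal X_0$ is covered by finitely many neighborhoods, each contributing at most $e^{-\beta Vg'}$ for some $g'>g_-$ and all large $L$. By compactness, their union contains all configurations with numbers $N$ when $L$ is large. This contradicts the definition of $g_-$.

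Some point of $\mathcal X_0$ therefore has $I\le g_-$. Together with Step 2, this proves Eq. 4 and the attainment of the minimum.

**Step 4: convexity in compatible directions.** For the clamped cube, the limit just obtained shows that $f_\ell\to w$. Eq. 4 then gives, for constant $z$,

$$w(z,\bar c)\le\int_\Omega w(z+\tilde z,c),\qquad \tilde z\in\mathcal A_0(\Omega),\quad \int_\Omega c=\bar c\qquad Eq.\ 10$$

The same inequality holds for any shape: scale $\Omega$ into the cube and extend the fields by the constants $(z,\bar c)$. In particular, every clamped specimen has $g=w(z,\bar c)$.

Let $\zeta\in\Lambda_\nu$ be generated by $v=(v_1,v_2,v_3)$. Let $\psi$ be a periodic sawtooth with slope $1-t$ on a fraction $t$ of its period and slope $-t$ on the rest. In Eq. 10 use

$$\tilde z=\mathcal D\big(\chi\,\tau\psi(x\cdot\nu/\tau)\,v\big),\qquad c=\bar c+\psi'(x\cdot\nu/\tau)\,\hat c,$$

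where $\chi$ is a cutoff and $\hat c$ is any vector that keeps $c$ in $\mathcal S$. The mean of $c$ tends to $\bar c$ as $\tau\to0$. Letting $\tau\to0$ and then $\chi\to1$ shows that $w$ is convex along every direction $(\zeta,\hat c)$ with $\zeta$ compatible. Taking $\zeta=0$ shows that $w$ is convex in $c$.

**Step 5: one atom controls many.** Fix species $a\ne b$, and let $e$ be the change of $N$ when one $a$ is converted into $b$. Suppose $N_a,N_b\ge\kappa V$ for a fixed $\kappa>0$, on which the constants may depend. Put $m=G(N+e)-G(N)$. The claim is that, for small $k/V$,

$$|m|\le C,\qquad G(N+ke)-G(N)\le k\,[m+\rho(k/V)]\qquad Eq.\ 11$$

where $\rho$ is independent of $L$ and $N$, and $\rho(t)\to0$ as $t\to0$. Local dipolar fields are not uniformly bounded, so the proof works with mean-square bounds and a truncation.

For a cell $x$ of species $a$, let $\Delta_x(\omega)$ be the change of $H$ when $x$ is converted at fixed $\xi_x$, and let $r_x$ be the change of $p_\omega$. The $r_x$ are mutually orthogonal and satisfy $\|r_x\|^2\le C/V$. Bessel's inequality gives $\sum_x|V(f,r_x)|^2\le CV\|f\|^2$ for every $f$. By Eq. 7, $\Delta_x=V(p_\omega-z_\omega,r_x)+O(1)$. Hence every configuration satisfies

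$$\sum_x\Delta_x^2\le CV\qquad Eq.\ 12$$

Let $\omega^F$ result from converting a set $F$ of cells, and let $r_F=\sum_{y\in F}r_y$. For $x\notin F$, passing from $\omega$ to $\omega^F$ changes the field part of $\Delta_x$ by $V(\mathsf Kr_F,r_x)$. The squares of these changes sum to at most $C|F|$. The absolute changes of the short-range parts sum to at most $C|F|$, by the assumption on $\Phi$. The Cauchy–Schwarz inequality gives

$$\sum_{x\notin F}|\Delta_x(\omega^F)-\Delta_x(\omega)|\le C\sqrt{V|F|}\qquad Eq.\ 13$$

For $R>0$, define the truncated sum

$$\Gamma(\omega)=\sum_{x:\,a_x=a}\min\big(e^{-\beta\Delta_x},e^{\beta R}\big).$$

By Eq. 12, at least half of these cells have $|\Delta_x|\le C$. Thus $\gamma V\le\Gamma\le e^{\beta R}V$, with $\gamma>0$ independent of $R$. Each summand is a bounded Lipschitz function of $\Delta_x$, so Eq. 13 yields

$$\Gamma(\omega^F)\ge\Gamma(\omega)\big(1-C_R\sqrt{|F|/V}\big)\qquad Eq.\ 14$$

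Each configuration with numbers $N+e$ arises from exactly $N_b+1$ conversions. This gives Widom's identity [18],

$$\Big\langle\sum_xe^{-\beta\Delta_x}\Big\rangle_N=(N_b+1)e^{-\beta m}.$$

The truncation affects only conversions whose reversal costs more than $R$. By Eq. 12 for the reverse conversion, each final configuration has at most $CV/R^2$ of these. Therefore

$$(N_b+1-CV/R^2)\,e^{-\beta m}\le\langle\Gamma\rangle_N\le(N_b+1)\,e^{-\beta m}\qquad Eq.\ 15$$

One sufficiently large $R$ proves $|m|\le C$.

Now convert $k$ cells in succession. Each final configuration is counted $(N_b+1)\cdots(N_b+k)$ times. At each stage, the sum of Boltzmann factors over the next cell is at least the current value of $\Gamma$. Eq. 14 and Jensen's inequality give, when $C_R\sqrt{k/V}<1$,

$$(N_b+k)^k\,\frac{Z(N+ke)}{Z(N)}\ge\langle\Gamma^k\rangle_N\big(1-C_R\sqrt{k/V}\big)^k\ge\langle\Gamma\rangle_N^k\big(1-C_R\sqrt{k/V}\big)^k.$$

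For $R$ large, and $k/V$ small depending on $R$, Eq. 15 turns this into

$$G(N+ke)-G(N)\le k\big[m+C/R^2+C'_R\sqrt{k/V}\big].$$

Letting $R$ grow sufficiently slowly as $k/V\to0$ proves Eq. 11.

Three consequences will be used. First, $g$ is locally Lipschitz in the interior of $\mathcal S$.

Second, Eq. 11 also applies to the reverse conversion starting from $N+e$, whose one-atom increment is $-m$. Every limit point $m_*$ of $m$, as $N/V\to\bar c$, therefore satisfies

$$g(\bar c+te)\le g(\bar c)+t\,m_*+o(t)\quad\text{for both signs of }t\qquad Eq.\ 16$$

Third, the right half of Eq. 15 gives $m\le k_BT\ln[(N_b+1)/(\gamma V)]$ without any lower bound on $N_b$. Suppose species $b$ is absent from $c$ and species $a$ is present. Summing this bound in the clamped cube gives, for small $t>0$,

$$w(z,c+te)\le w(z,c)+k_BT\,t\ln t+O(t)\qquad Eq.\ 17$$

**Step 6: proof of Theorem 2.** If $g$ is differentiable at $\bar c$, Eq. 16 with $e=e_i$ forces $m_*=\partial g/\partial\bar c_i$. The bounded sequence $\mu_i^L$ thus converges to this value.

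Conversely, suppose the chemical potential exists and equals $\mu$. For each $\eta>0$, all $\mu_i^L$ are then within $\eta$ of $\mu_i$ when $L$ is large and $N/V$ is near $\bar c$. Summing one-atom increments gives

$$|g(c)-g(\bar c)-\mu\cdot(c-\bar c)|\le\eta\sum_i|c_i-\bar c_i|$$

near $\bar c$. So $g$ is differentiable there.

Rademacher's theorem gives differentiability almost everywhere. If $g$ is convex, Eq. 16 forces its one-sided partial derivatives to agree. A finite convex function with two-sided partial derivatives at an interior point is differentiable there [19, Theorem 25.2]. Hence *a convex $g$ is differentiable at every interior point*. By Step 4 this applies to clamped specimens, and so $w$ is differentiable in $c$.

To prove Eq. 6, let $\mu=\nabla g(\bar c)$ and let $(z,c)$ be a minimizer. For any field $c^*:\Omega\to\mathcal S$ and $0<t<1$, convexity of $w$ in $c$ gives

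$$g\Big(\bar c+t\int(c^*-c)\Big)\le g(\bar c)+t\int[w(z,c^*)-w(z,c)].$$

Letting $t\to0$ shows that $c$ minimizes $\int[w(z,c)-\mu\cdot c]$ with no constraint on its mean. Thus $c(x)$ minimizes the integrand for almost every $x$. Eq. 17 excludes a minimum on the boundary of $\mathcal S$, and Eq. 6 follows.

Finally, $\mu_i^L$ is locally bounded and converges almost everywhere in $(T,Y^0,\bar c)$, so it converges as a distribution. Differentiating $G$ gives the exact relations

$$S_i=-\frac{\partial\mu_i^L}{\partial T},\qquad V(\varepsilon_i,\theta_i,B_i)=-\frac{\partial\mu_i^L}{\partial Y^0}.$$

These derivatives converge as distributions, and by Eq. 3 so does $U_i+U_i^{ext}$. ∎

**Step 7: end of the proof of Theorem 1.** Fields in $\mathcal A_0$ have zero mean. The field energy of the clamped cube is therefore

$$\mathcal F=\tfrac12z\cdot\mathsf Mz-z\cdot\mathsf M\int p_\omega+\min_{\tilde z\in\mathcal A_0}\tfrac12\|\tilde z-p_\omega\|^2\qquad Eq.\ 18$$

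A free energy is concave in any parameter that enters the Hamiltonian linearly, so $w-\frac12z\cdot\mathsf Mz$ is concave in $z$. By Step 4, $w$ is also convex along compatible directions, so it has two-sided derivatives along them. These directions span $\mathbb R^{12}$, and hence $w$ is differentiable in $z$. This pairing of an upper curvature bound with directional convexity follows ref. [20].

As a limit of finite free energies, $w$ is concave in $T$. With the bounds of Step 1, it is jointly continuous. If differentiable convex functions converge pointwise to a differentiable convex function, their gradients converge locally uniformly [19, Theorem 25.7]. Thus $\partial w/\partial z$ and $\partial w/\partial c$ are jointly continuous, and $w$ is locally Lipschitz for interior $c$.

On a Lipschitz path, take an instant at which $T$, $s$, $z$, $c$ and $w$ are all differentiable in time. Over a time step $\tau$, change $T$ first and then $(z,c)$. This gives

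$$\Delta w\le-s\,\Delta T+\frac{\partial w}{\partial z}\cdot\Delta z+\frac{\partial w}{\partial c}\cdot\Delta c+o(\tau).$$

Both signs of $\tau$ are allowed, so equality holds for the time derivatives. Adding $d(Ts)$ gives Eq. 5. ∎

**Step 8: proof of Theorem 3.** For (a), let $\Pi$ be the $\mathsf M$-orthogonal projection onto $\mathcal P$. Since the dipoles lie in $\mathcal P$, Eq. 18 gives

$$w(z,c)=w(\Pi z,c)+\tfrac12(z-\Pi z)\cdot\mathsf M(z-\Pi z).$$

By Step 4, $w$ is convex on $\mathcal P\times\mathcal S$, and hence jointly convex in $(z,c)$. By Eq. 4, $g$ is convex for every specimen. Step 6 then gives existence at every state.

For (b), take an incompatible $p_0\in\mathcal P$. The spaces $\Lambda_\nu$ vary continuously over the unit sphere, so their union is closed. Let $\alpha>0$ be half the squared $\mathsf M$-distance from $p_0$ to this union.

Take two species, $\xi=\pm1$ with equal weights, and $p=\xi p_0$. The only short-range term is a site energy, equal to $-h\xi$ for species 1 and $+h\xi$ for species 0, with $0<h<\alpha$. Suppose

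$$k_BT\ln2<\alpha-h\qquad Eq.\ 19$$

For a uniformly loaded specimen with $Y^0=0$, Eqs. 4 and 10 give $g(c)=\min_zw(z,c)$ for every shape. It is therefore enough to treat the cube. Exchanging the species and reversing $\xi$ shows that $g(c)=g(1-c)$.

Let $\bar\xi$ be the spatial mean of $\xi$. At a wave vector $q\ne0$, the Fourier coefficient of a field in $\mathcal A$ lies in the complexification of $\Lambda_{q/|q|}$. Parseval's identity gives $\mathcal F\ge\alpha(1-\bar\xi^2)$. Also $\mathcal F=0$ when $\xi$ is uniform.

The field energy does not depend on the species. At fixed $\xi$, the sum over species with $N_1/V\to c$ is a weighted sum of products of two binomial coefficients. By Stirling's formula it equals $\exp[-\beta V\Psi(\bar\xi,c)+o(V)]$, uniformly in $\bar\xi$, where

$$\Psi(\bar\xi,c)=\max_\lambda\Big\{\lambda c-k_BT\sum_\pm\frac{1\pm\bar\xi}2\ln\big(e^{\mp\beta h}+e^{\beta(\lambda\pm h)}\big)\Big\}.$$

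The derivative $\partial\Psi/\partial c$ is the maximizing $\lambda$. It vanishes only at $c=\frac12+\frac12\bar\xi\tanh\beta h$.

At $N_1=\lfloor V/2\rfloor$, select the value of $\bar\xi$ that contributes most to $Z$, among the $V+1$ possible values. Pass to a subsequence on which it tends to $\xi_*$. If $\xi_*=0$, then $g(\frac12)\ge\alpha-h-k_BT\ln2>0$ by Eq. 19. But the configurations with $\xi\equiv1$ alone give $g(\frac12)\le0$. Hence $\xi_*\ne0$, and $\lambda_*=\partial_c\Psi(\xi_*,\frac12)\ne0$.

Keeping only the selected value of $\bar\xi$ at another composition gives

$$g(c)\le g(\tfrac12)+\Psi(\xi_*,c)-\Psi(\xi_*,\tfrac12).$$

Combining this with the symmetry of $g$ yields

$$g(\tfrac12+t)\le g(\tfrac12)-|\lambda_*|\,|t|+o(t).$$

So $g$ is not differentiable at $1/2$. By Theorem 2, the chemical potential does not exist there. ∎

Table 2 applies Theorem 3 to the types of work considered in ref. [1]. Electric and magnetic dipoles are jointly compatible because any two vectors in three dimensions have a common normal. A dilatation is incompatible because $\operatorname{sym}(v\otimes\nu)$ has rank at most two. Even the hydrostatic expression $U_i-TS_i+PV_i$ can therefore fail to have a unique macroscopic value in a coherent crystal. Two families of dipoles that are each compatible can also fail in combination, as the incompatible vector $(\nu_0\otimes\nu_0,\nu_0,0)$ shows.

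The results concern equilibrium, i.e., $d_{ip}S=0$ in the notation of ref. [1]. They assume a classical coherent lattice with small strains, bounded dipoles and uniform background moduli. Nonlinear and composition-dependent responses enter through $\xi$ and $\Phi$. Fluids, dislocations and the creation of lattice sites are not covered. The separate partial quantities are shown to converge only as distributions, whereas their combination in Eq. 3 converges at every state identified by Theorem 2.

*Table 1: Assumptions and conclusions of earlier treatments and of the present paper*

| | Liu [1] | Griffiths and Ruelle [9] | Griffiths [10], Banerjee et al. [11] | Present paper |
|---|---|---|---|---|
| Interactions | Not specified | Summable | Dipolar | Coupled elastic, electric and magnetic |
| Macroscopic free energy | Assumed, uniform states | Exists, independent of shape | Proved in zero field | Eq. 4, any shape and load |
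| Differentiability in composition | Assumed | Follows from strict convexity of the pressure | Not part of the limit theorem | Always for $w$; classified for $g$ |

- $T$, $k_B$, $\beta=1/k_BT$: Temperature, Boltzmann constant and inverse temperature
- $\sigma$, $E$, $\mathcal H$: Stress, electric field and magnetic field, with superscript 0 for applied values
- $\varepsilon$, $\theta$, $B$: Strain, electric displacement and magnetic flux density
- $V$, $N_i$, $e_i$: Reference volume, number of cells of species $i$, and $i$-th unit vector
- $U_i$, $S_i$, $\varepsilon_i$, $\theta_i$, $B_i$, $U_i^{ext}$: Partial quantities of species $i$
- $w$, $g$: Free energy per cell of the material and of the specimen

*Table 2: Existence of the chemical potential for various types of work*

| Work | Dipole space $\mathcal P$ | Exists at every state, for all materials and specimens |
|---|---|---|
| Electric | $(0,\theta,0)$ | Yes |
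| Magnetic | $(0,0,B)$ | Yes |
| Electric + magnetic | $(0,\theta,B)$ | Yes |
| Mechanical, one invariant plane | $(\operatorname{sym}(v\otimes\nu_0),0,0)$ | Yes |
| Hydrostatic | $(t\mathbf 1,0,0)$ | No |
| Mechanical, general | $(\varepsilon,0,0)$ | No |
| One invariant plane + electric | $(\operatorname{sym}(v\otimes\nu_0),\theta,0)$ | No |
| Mechanical + electric + magnetic | $\mathbb R^{12}$ | No |

- $\nu_0$: A fixed unit normal, while $t$, $v$, $\varepsilon$, $\theta$ and $B$ range freely
- $\mathbf 1$: Identity tensor
- $P$, $V_i=V\operatorname{tr}\varepsilon_i$: Pressure and partial volume, with $\sigma^0=-P\mathbf 1$ under hydrostatic load
- In every row the chemical potential exists at almost every composition, and at every state of a clamped specimen.
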